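\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\bH{\mathbb{H}}
\def\bE{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\fB{\mathfrak{B}}
\def\fC{\mathfrak{C}}
\def\fc{\mathfrak{c}}
\def\rU{\mathrm{U}}
\def\SU{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Unitarity of the hyperbolic Bloch transform]{On the range of unitarity of the hyperbolic Bloch transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
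\keywords{Bloch transform, hyperbolic band theory, Plancherel theorem, surface groups, Atiyah--Bott--Goldman measure, systole}
\subjclass[2020]{43A30, 60B20, 57K20, 81Q35}

\begin{document}

\begin{abstract}
Nagy and Rayan proved that the rank $n$ Bloch transform of a closed hyperbolic surface is asymptotically unitary in a weak sense on summable wave functions, and conjectured that this holds in operator norm. We show that a spatial cutoff is unavoidable, and we find its exact size.

First, on a disc of radius $R$ the transform differs from an isometry by $(\kappa+o(1))e^{R/2}n^{-2}$ in operator norm, where $\kappa$ is an explicit function of the genus and the systole. Hence the Plancherel and inversion formulas hold on all of $L^2(\bH)$ if and only if the cutoff radius is at most $4\log n+O(1)$. Second, up to errors $O(\log\log n)$, the transform is bounded below exactly up to radius $8\log n$, and a single random Bloch fiber is almost isometric exactly up to radius $2\log n$.
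\end{abstract}

\maketitle

\section{Introduction}

In a Euclidean crystal, the Bloch transform resolves a wave function into crystal momenta and preserves its norm. In hyperbolic band theory \cite{MR21,MR22}, the translations form the fundamental group, $\Gamma$, of a closed surface $\Sigma=\bH/\Gamma$ of genus $g\ge2$. There is then one Brillouin zone for each rank $n$, namely the moduli space, $\cM_\Gamma^n$, of irreducible representations $\varrho:\Gamma\to\rU(n)$, and the Bloch transform of rank $n$ is
\begin{equation}\label{eq:B}
\cB_n(\psi)([\varrho])=\sum_{\gamma\in\Gamma}\psi(\gamma)\varrho(\gamma).
\end{equation}
It has a geometric counterpart, $\fB_n$, for wave functions on $\bH$. Since any computation takes place in finite rank, one would like to know how large a piece of the crystal is described faithfully by $\cM_\Gamma^n$.

Using the work of Magee \cite{M1,M2} on the Atiyah--Bott--Goldman measure, Nagy and Rayan showed that $\cB_n^*\cB_n\psi\to\psi$ for $\psi\in\ell^1(\Gamma)$, and similarly for $\fB_n$ \cite[Theorems 3.6 and 4.2]{NR}. Their proof gives convergence in the weak-$*$ topology of $\ell^\infty(\Gamma)$. They conjectured that $\cB_n$ is bounded on $\ell^2(\Gamma)$ and that $\cB_n^*\cB_n\to1$ in operator norm. They also posed the problems of extending their theorem to $\ell^2(\Gamma)$ and of measuring the information that $\cB_n$ retains. Since then, Shankar and Maciejko \cite{SM} have recovered the density of states from the large $n$ limit, and Dahlqvist \cite{D} has proved that the normalized trace of each fixed $\gamma\ne e$ tends to zero in probability. These results concern fixed group elements, whereas an operator norm involves all the elements of a growing disc at once.

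In this paper we solve both problems. The conjecture fails as stated, since $\cB_n$ has dense kernel in $\ell^2(\Gamma)$ for every $n$. So let $P_R$ be the restriction to the disc of radius $R$ about a base point, and put $\fB_{n,R}=\fB_nP_R$. If $\ell_\Sigma$ is the systole, we prove that, for some $\varepsilon>0$,
\begin{equation}\label{eq:main}
\big\|\fB_{n,R}^*\fB_{n,R}-P_R\big\|=(\kappa_\Sigma+o(1))\frac{e^{R/2}}{n^2},\qquad \kappa_\Sigma=\frac{\ell_\Sigma}{4\pi(g-1)\sinh(\ell_\Sigma/2)},
\end{equation}
as $n,R\to\infty$ with $R\le n^\varepsilon$. Given radii $R_n\to\infty$, we deduce that
\[
\fB_{n,R_n}^*\fB_{n,R_n}\psi\to\psi\ \text{ in norm for all }\psi\in L^2(\bH)\quad\Longleftrightarrow\quad \sup_n\,(R_n-4\log n)<\infty.
\]
The same holds for $\cB_n$ on $\ell^2(\Gamma)$, and this contains the weak-$*$ convergence above. We also locate two further thresholds, each to within $O(\log\log n)$. A single random $\varrho$ almost preserves the norms of all wave functions in the disc up to $R=2\log n$, and the full transform has a uniformly bounded left inverse up to $R=8\log n$. The three radii correspond to about $n^2$, $n^4$, and $n^8$ cells.

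The failure of unitarity has a simple cause. A large sum of conjugates of a matrix $\varrho(c)$ is coherent in the direction of the identity matrix, and a disc of radius $R$ contains about $e^{R/2}$ conjugates of $c$. The work is to show that these sums and their translates are the only obstruction to leading order.

Several tools are borrowed. The character expansion comes from \cite{Sen,M1}. We make it effective by the polynomial method of \cite{CGTV}, in the way that \cite{MPvH} does for permutation representations. Its interpretation through surfaces follows Gross and Taylor \cite{GT} and Magee and Puder \cite{MP}; see also \cite{D}. The constant $\kappa_\Sigma$ comes from the orbit counting theorems of Huber \cite{Hub} and Parkkonen and Paulin \cite{PP}.

\subsection*{Organization of the paper:} Section~\ref{sec:moments} expands moments of traces in powers of $n^{-2}$ and computes the first coefficient. Section~\ref{sec:geometry} counts the geodesics on which the coefficients are supported. The abstract transform is treated in Section~\ref{sec:abstract}, in Theorems~\ref{thm:four}, \ref{thm:eight}, and~\ref{thm:two}. Section~\ref{sec:HBT} passes to $L^2(\bH)$ and proves the Plancherel theorem, Theorem~\ref{thm:HBT}.

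\section{Surface groups and moments of traces}\label{sec:moments}

Let $\Sigma=\bH/\Gamma$ be closed and oriented, of curvature $-1$, and fix a base point $o\in\bH$. The group $\Gamma$ has generators $\alpha_j,\beta_j$ and the relator $\omega=[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]$, where $[y,z]=yzy^{-1}z^{-1}$. We give $\Sigma$ the corresponding cell structure. The letter $C$ denotes positive constants that depend only on these data and may change from line to line.

As in \cite{NR}, the measure $\mu_n$ on $\cM_\Gamma^n$ has mass $1/n$. The probability measure $n\mu_n$ is the law of the tensor product of a uniform character of $\Gamma$ with an independent $\SU(n)$-representation drawn from the Atiyah--Bott--Goldman measure. We write $\bE$ for the mean under $n\mu_n$ and $\tr=\frac1n\Tr$, and we set
\[
\bE_n(\boldsymbol\gamma)=\bE\prod_{i=1}^b\tr\varrho(\gamma_i),\qquad\boldsymbol\gamma=(\gamma_1,\dots,\gamma_b)\in\Gamma^b.
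\]

Choose words $w_i$ representing the $\gamma_i$, of total length at most $q$, and regard $F=\prod_i\tr(w_i)$ as a function on $\rU(n)^{2g}$. For an irreducible representation $\lambda$ of $\SU(n)$, of dimension $d_\lambda$, put
\[
J_\lambda(F)=d_\lambda\int_{\rU(n)^{2g}}F\,\chi_\lambda(\omega),
\]
so that $J_\lambda(1)=d_\lambda^{2-2g}$. Sengupta \cite[Theorem 1]{Sen} proved that the Atiyah--Bott--Goldman mean of a continuous, conjugation invariant function on $\SU(n)^{2g}$ is the small time limit of its mean against the heat kernel evaluated at $\omega$. Apply this to the average of $F$ over $\rU(1)^{2g}$ and expand in characters, as in \cite[Corollary 1.4]{M1}. This gives
\begin{equation}\label{eq:fourier}
\bE_n(\boldsymbol\gamma)=\sum_\lambda J_\lambda(F)\Big/\sum_\lambda J_\lambda(1)
\end{equation}
whenever the numerator converges absolutely. For partitions $\mu,\nu$, let $[\mu,\nu]$ be the representation of $\rU(n)$ with highest weight $(\mu_1,\mu_2,\dots,0,\dots,-\nu_2,-\nu_1)$. Those with $|\mu|+|\nu|<n/2$ have distinct restrictions to $\SU(n)$.

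\begin{lemma}\label{lem:tail}
We have $|J_\lambda(F)|\le n^{3q}d_\lambda^{1-g}$. If $n\ge C$ and $K\le n^{1/4}$ is a positive integer, then the sum of $d_\lambda^{-1}$ over all $\lambda$ that are not of the form $[\mu,\nu]$ with $|\mu|+|\nu|\le K$ is at most $Cn^{-K/8}$.
\end{lemma}

\begin{proof}
Extend $\lambda$ to a representation $\pi$ of $\rU(n)$ and write $d=d_\lambda$. Up to a factor at most one, $F$ is a sum of at most $n^q$ products $\prod_jf_j(\alpha_j)h_j(\beta_j)$ of monomials in the matrix entries and their conjugates. Such a product contributes $d\Tr(X_1\cdots X_g)$, where
\[
X_j=\int h_j(V)\,\Lambda_j(\pi(V))\,\pi(V)^{-1}dV,\qquad\Lambda_j(Y)=\int f_j(U)\,\pi(U)Y\pi(U)^{-1}dU.
\]
If $f_j$ has degree $q_j$, then $\overline{f_j}$ is a matrix coefficient of a representation of dimension $n^{q_j}$, and $\Lambda_j$ kills each isotypic component of $\pi\otimes\pi^*$ whose type does not occur in that representation. The multiplicity of an irreducible $\pi'$ in $\pi\otimes\pi^*$ equals that of $\pi$ in $\pi'\otimes\pi$, so it is at most $\dim\pi'$. Thus $\Lambda_j$ has rank at most $n^{2q_j}$. It is a contraction for the Hilbert--Schmidt norm $\|\cdot\|_2$, so it is a sum of at most $n^{2q_j}$ maps $Y\mapsto\Tr(P'Y)P$ with $\|P\|_2,\|P'\|_2\le1$. By Schur orthogonality, the function $\varphi(V)=h_j(V)\Tr(P'\pi(V))$ satisfies
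\[
\Big\|\int\varphi(V)\pi(V)^{-1}dV\Big\|_2\le d^{-1/2}\|\varphi\|_{L^2}\le d^{-1}.
\]
Hence $X_j$ has trace norm at most $n^{2q_j}/d$, and the first claim follows.

By \cite[Theorem 2]{GLM}, $\sum_\lambda d_\lambda^{-s}\to1$ as $n\to\infty$ for every $s>0$. Taking $s=\frac12$, it suffices to show that the representations in the second claim have $d_\lambda\ge n^{K/4}$. Their labels $x_l=\lambda_l-\lambda_{l+1}$ satisfy $\sum_l\min(l,n-l)x_l>K$, and $d_\lambda$ increases with each label by Weyl's formula. If $x_l>0$ for some $K\le l\le n-K$, then $d_\lambda\ge\binom nK\ge n^{K/4}$. Otherwise, after dualizing if necessary, we can lower labels until we reach a partition of size $p\in[K/2,3K/2]$. The hook content formula then gives $d_\lambda\ge((n-p)/p)^p\ge n^{K/4}$.
\end{proof}

A \emph{filling} of $\boldsymbol\gamma$ is a map $f:S\to\Sigma$ from a compact oriented surface without closed components, whose $b$ boundary circles are sent to loops in the free homotopy classes of the $\gamma_i$. By adding collars, we may prescribe these loops. The \emph{complexity} of the filling is $(b-\chi(S))/2$, which is the genus when $b=1$. For $\gamma\ne e$, let $\cH(\gamma)$ be the set of subgroups $\langle y,z\rangle\subset\Gamma$ with $[y,z]=\gamma$.

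\begin{lemma}\label{lem:H}
The set $\cH(\gamma)$ is finite. Each member $\langle y,z\rangle$ is free on $y,z$, and no member contains another.
\end{lemma}

\begin{proof}
The group $H=\langle y,z\rangle$ is nonabelian and has infinite index, so it is free on $y,z$. By Nielsen's theorem \cite[Theorem 3.9]{MKS}, a pair in $H$ is a basis if and only if its commutator is conjugate in $H$ to $[y,z]^{\pm1}$. This proves the last claim.

The convex core of $\bH/H$ has area $2\pi$. If it is a one-holed torus, then its boundary is the closed geodesic of $\gamma$, again by Nielsen's theorem. If it is a pair of pants, then $\gamma$ is null-homologous and so not peripheral. Its geodesic therefore fills the pants, and the boundary is at most twice as long as this geodesic. In both cases the unit neighborhood of the core has area bounded in terms of $\gamma$. The injectivity radius is bounded below, so the diameter of the core is bounded as well. So is its distance from the base point, as it contains the geodesic of $\gamma$. Thus $H$ is generated by elements of a finite set depending only on $\gamma$.
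\end{proof}

\begin{theorem}\label{thm:exp}
There are real numbers $a_k(\boldsymbol\gamma)$, $k\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] If the integer $q\ge2$ bounds the total word length of $\boldsymbol\gamma$, then for $1\le k\le q$ and $n\ge q^C$,
\[
\Big|\bE_n(\boldsymbol\gamma)-\sum_{j<k}a_j(\boldsymbol\gamma)n^{-2j}\Big|\le\Big(\frac{q^C}{n^2}\Big)^k,\qquad|a_k(\boldsymbol\gamma)|\le q^{Ck}.
\]
\item[(b)] We have $a_k(\boldsymbol\gamma)=0$ unless $\boldsymbol\gamma$ has a filling of complexity at most $k$.
\item[(c)] If $\gamma\ne e$, then $a_1(\gamma)=|\cH(\gamma)|$.
\item[(d)] Let $v_1,\dots,v_4$ freely generate $H\subset\Gamma$, and let $\gamma=[v_1,v_2][v_3,v_4]$. If every solution of $\gamma=[y_1,y_2][y_3,y_4]$ in $\Gamma$ lies in $H^4$, then $a_2(\gamma)=1$.
\end{enumerate}
\end{theorem}

For one fixed element, the existence of an expansion in $1/n$ is \cite[Theorem 1.1]{M1}, and (b) is the decay predicted in \cite{M2}. We need the uniformity in (a) and the exact values in (c) and (d).

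\begin{proof}
We may discard the $\gamma_i$ that equal $e$, so that $b\le q$. Write $p_k=\Tr U^k$ and $\bar p_k=\Tr U^{-k}$. Koike's formula \cite{Koi} and the dual Cauchy identity give, for $n\ge|\mu|+|\nu|$,
\begin{equation}\label{eq:koike}
\chi_{[\mu,\nu]}(U)=\sum_\xi(-1)^{|\xi|}s_{\mu/\xi}(p)\,s_{\nu/\xi'}(\bar p)=\exp\Big(-\sum_kk\,\partial_{p_k}\partial_{\bar p_k}\Big)s_\mu(p)s_\nu(\bar p),
\end{equation}
where the $s_\mu$ are the Schur functions.

\smallskip
\emph{Step 1: the remainder.} Truncate both sums in \eqref{eq:fourier} to $|\mu|+|\nu|\le40q$, and call the results $N$ and $Z$. By Lemma~\ref{lem:tail}, for $n\ge q^C$ each sum changes by at most $Cn^{-2q}$. Since $|\bE_n|\le1$, we get $|N|,|Z|\le C$ in this range, and $Z\to1$ as $n\to\infty$.

We use Weingarten's formula \cite{CS}, recalled in Step 2. The Weingarten function on $S_k$ is a rational function of $n$ whose denominator divides $\prod_{|j|<k}(n+j)^k$. With $L=41q$, it follows from \eqref{eq:koike} that $N$ is a rational function of $n$ with denominator $n^b\prod_{|j|<L}(n+j)^{2gL}$. Since $N$ is bounded at infinity,
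\[
P(z)=N\prod_{|j|<L}(1+jz)^{2gL},\qquad z=1/n,
\]
is a polynomial of degree at most $D=Cq^2$. The product is within $\frac12$ of $1$ for $|z|\le q^{-C}$. Hence $|P(1/n)|\le C$ for all integers $n\ge n_0$, where $n_0$ is an integer with $2D^2\le n_0\le q^C$.

On $[0,1/n_0]$, Markov's inequality reads $\|P'\|_\infty\le2D^2n_0\|P\|_\infty$. Every point of this interval is within $1/(2n_0^2)$ of some $1/n$ with $n\ge n_0$, so $\|P\|_\infty\le C+\frac12\|P\|_\infty$. Iterating Markov's inequality and summing the Taylor series gives $|P(z)|\le C\exp(2D^2n_0|z|)$ for complex $z$. Thus $N$, and likewise $Z$, is holomorphic in $z$ and bounded by $C$ on a disc of radius $q^{-C}$. By the Schwarz lemma, $|Z|\ge\frac12$ on a smaller disc of this form. Cauchy's estimates for $N/Z$ now show that $\bE_n(\boldsymbol\gamma)$ differs from the Taylor polynomial of $N/Z$ of degree $2k-1$ by at most $(q^C/n^2)^k$, for $k\le q$.

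To identify the coefficients, introduce the formal power series
\[
\cK_t(U)=\sum_{\mu,\nu}t^{|\mu|+|\nu|}d_{[\mu,\nu]}\chi_{[\mu,\nu]}(U),\qquad\Phi(t)=\int F\,\cK_t(\omega)\Big/\int\cK_t(\omega).
\]
Each coefficient of $\Phi$ is rational in $n$ for large $n$, and we expand it in $1/n$. Since $d_{[\mu,\nu]}\asymp n^{|\mu|+|\nu|}$ for fixed $\mu,\nu$, Lemma~\ref{lem:tail} gives $J_{[\mu,\nu]}(F)=O(n^{3q-|\mu|-|\nu|})$. Therefore the coefficient of each power of $n$ in $\Phi(t)$ is a \emph{polynomial} in $t$, and $\Phi(1)$ agrees with $N/Z$ through order $n^{-2q}$. Part (a) follows once we know that only even powers of $n$ occur in $\Phi$.

\smallskip
\emph{Step 2: surfaces.} Combine \eqref{eq:koike} with the Cauchy identity and the Gaussian identity
\[
e^{-\partial_p\partial_{\bar p}-\partial_y\partial_{\bar y}}\,e^{t(py+\bar p\bar y)}=\frac1{1-t^2}\exp\frac{t(py+\bar p\bar y)-t^2(p\bar p+y\bar y)}{1-t^2},
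\]
applied for each $k$ with $t^k$ in place of $t$ and the variables scaled by $k^{-1/2}$. All power sums of the identity matrix equal $n$. So, up to a factor that is independent of $U$ and cancels from $\Phi$,
\[
\cK_t(U)\propto\exp\sum_{k\ge1}\frac{nt^k(p_k+\bar p_k)-t^{2k}p_k\bar p_k}{k(1-t^{2k})}.
\]
We call the terms in the exponent \emph{plaquettes}. At $U=\omega$, we picture $np_k$ and $n\bar p_k$ as discs with boundary words $\omega^{\pm k}$, and $p_k\bar p_k$ as an annulus with boundary words $\omega^k,\omega^{-k}$.

Weingarten's formula integrates a product of $k$ entries of $U$ and $k$ entries of $\bar U$. It is a sum over pairs of bijections $\sigma,\tau$ from the former to the latter, which identify row and column indices respectively, with weight $\Wg(\sigma^{-1}\tau)$. By \cite{MN}, $\Wg(\pi)$ is the sum of $n^{-k}(-n)^{-r}$ over all factorizations $\pi=(s_1\,t_1)\cdots(s_r\,t_r)$ with $s_i<t_i$ and $t_1\le\dots\le t_r$. Sorting these by the orbits of the group generated by the factors gives
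\[
\Wg(\pi)=\sum_{\mathcal P}\prod_{B\in\mathcal P}W(\pi|_B),
\]
where $\mathcal P$ runs over partitions into $\pi$-invariant blocks and $W$ counts transitive factorizations. By induction, $W$ depends only on the cycle type. By the Riemann--Hurwitz formula, $W(\pi)\in n^{2-c-2k}\mathbb Q[[n^{-2}]]$ if $\pi\in S_k$ has $c$ cycles.

The numerator of $\Phi$ thus becomes a sum over \emph{diagrams}. A diagram consists of a list of $p$ plaquettes, a partition of all letters of the $w_i$ and of the plaquettes into blocks, and a pair $\sigma,\tau$ for each block. A block contains $k$ occurrences of one generator and $k$ of its inverse, for some $k\ge1$. To obtain a surface, take the plaquettes and a collar for each $w_i$. Identify the endpoints of letters according to $\sigma$ and $\tau$, leaving $V$ vertices. The $c$ cycles of $\sigma^{-1}\tau$ in a block trace $c$ closed paths, along which we attach a sphere with $c$ holes. The result is an oriented surface $S$ with
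\[
\chi(S)=V+\#\{\text{disc plaquettes}\}+\sum_{\text{blocks}}(2-c-2k).
\]
It has a map $f$ to $\Sigma$ with boundary words $w_i$, which sends plaquettes through the $2$-cell and blocks through the $1$-cells. The weight of the diagram is $n^{V-b}/p!$ times the coefficients of its plaquettes and the factors $W(\sigma^{-1}\tau)$. It therefore lies in $n^{\chi(S)-b}\mathbb Q[[t,n^{-2}]]$. By the exponential formula, division by $\int\cK_t(\omega)$ removes precisely the diagrams with a closed component. The remaining diagrams are fillings, which proves (a) and (b).

\smallskip
\emph{Step 3: free subgroups.} Let $b=1$, and let $H\ni\gamma$ be a finitely generated free subgroup of $\Gamma$. Let $\Phi_H(t)$ be the sum over connected diagrams with $f_*\pi_1(S)\subset H$, the base point being the start of $w_1$. We claim that $\Phi_H$ is a polynomial in $t$, and that $\Phi_H(1)$ is the mean of $\tr\varrho(\gamma)$ when $\varrho$ sends a basis of $H$ to independent Haar unitaries.

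These diagrams are exactly those that lift to the noncompact cover $\bH/H$. The lift is unique and has the same weight. Put independent Haar unitaries on the edges of the cover. Let $\tilde w$ be the lift of $w_1$, and let $V_\varphi$ be the holonomy around a face $\varphi$. Step 2, applied on the cover, shows that to any given order in $t$,
\[
\Phi_H(t)=\int\tr(\tilde w)\prod_{\varphi\in\mathcal F}\cK_t(V_\varphi)\Big/\int\prod_{\varphi\in\mathcal F}\cK_t(V_\varphi)
\]
for every sufficiently large finite set of faces $\mathcal F$.

Choose a finite connected subcomplex $Y\supset\tilde w$, with no bounded complementary component, such that $\pi_1(Y)\to H$ is onto. Any nonempty finite set of faces outside $Y$ contains one that meets a face outside the set along an edge not in $Y$. Collapsing through such edges one at a time shows that $\pi_1(Y)\to H$ is injective. Integrating over them one at a time, and using $\int\cK_t=1$, shows that we may take $\mathcal F$ to be the set of faces of $Y$.

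Since the cover is noncompact, $Y$ in turn collapses onto a graph $Y_0$, one edge and one face at a time. Replacing the matrices on the collapsed edges by the $V_\varphi$ is a triangular change of variables that preserves Haar measure. The denominator is now $1$, and $\tr(\tilde w)$ is a polynomial of degree independent of $n$ in the entries of the new variables and their conjugates. By the Peter--Weyl theorem, its integral against $\cK_t(V_\varphi)$ is a polynomial in $t$ of bounded degree, whose value at $t=1$ is obtained by setting $V_\varphi=1$. What remains is a flat connection on $Y$ with independent Haar matrices on $Y_0$. This proves the claim.

For independent Haar unitaries, a product of $k$ commutators in $2k$ distinct matrices has mean normalized trace $n^{-2k}$. If $\gamma\ne e$, then only diagrams of genus one contribute to the coefficient of $n^{-2}$ in $\Phi$, and their images $f_*\pi_1(S)$ belong to $\cH(\gamma)$. By Lemma~\ref{lem:H}, this coefficient is the finite sum over $H\in\cH(\gamma)$ of the corresponding coefficients of $\Phi_H$. Setting $t=1$ gives (c). In (d), every diagram of genus at most two has image in $H$, so $\Phi$ and $\Phi_H$ have the same coefficient of $n^{-4}$.
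\end{proof}

\section{Geodesics, bands, and shortcuts}\label{sec:geometry}

Let $\fC$ be the closed Wigner--Seitz cell centered at $o$, and fix $x\in\fC$. Put
\[
|\gamma|=d(o,\gamma x),\qquad B_R=\{\gamma\in\Gamma:|\gamma|\le R\},
\]
and let $\bar\gamma$ be the projection of the segment $[o,\gamma x]$ to $\Sigma$. From now on $R$ exceeds a large constant, and all estimates are uniform in $x$. We have $|B_R|\asymp e^R$, and the elements of $B_R$ have word length at most $CR$. If $c\ne e$ has translation length $\ell$ and $z$ lies at distance $r$ from its axis, then $\sinh(d(z,cz)/2)=\cosh r\sinh(\ell/2)$. Since $\ell\ge\ell_\Sigma$, this gives
\begin{equation}\label{eq:disp}
d(z,cz)=2r+\ell+O(1).
\end{equation}

\subsection{Bands}

Let $S$ be a compact oriented surface with no closed or disc components. Suppose that each boundary circle is divided at one or more corners into sides, with $p$ sides in all, and that $f:S\to\Sigma$ is geodesic on each side. We measure length on $\partial S$ through $f$. A \emph{band} of width $w$ is an embedded rectangle $[0,w]\times[0,1]$ that meets $\partial S$ exactly in its two \emph{ends}, $[0,w]\times\{0\}$ and $[0,w]\times\{1\}$. Each end is required to be a subinterval of a side, parametrized by length. The arcs $\{s\}\times[0,1]$ are the \emph{rungs}. The \emph{cost} of a rung is the length of the geodesic homotopic to its image with fixed endpoints, and the cost of the band is the largest cost of a rung. By convexity of distance in $\bH$, the maximum is attained at $s=0$ or $s=w$.

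The next lemma is a metric analogue of the cancellation patterns for products of commutators in free groups \cite{Cul}.

\begin{lemma}\label{lem:bands}
Let $T=p-2\chi(S)$. There are at most $CT$ disjoint bands, of total cost at most $CT$, whose ends cover $\partial S$ apart from a set of length at most $CT$.
\end{lemma}

\begin{proof}
Decompose $S$ into $T$ triangles with all vertices at the corners, and homotope $f$, relative to $\partial S$, to be geodesic on every edge. Each triangle lifts to a geodesic triangle in $\bH$, possibly degenerate. At each vertex $v$, let $s_v$ be half of the sum of the adjacent side lengths minus half of the opposite one. For $0<s<s_v$, pair the two points at distance $s$ from $v$ on the adjacent sides. If the angle at $v$ is $\vartheta$, their distance $d_s$ satisfies $\sinh(d_s/2)=\sinh s\sin(\vartheta/2)$. Triangles are thin, so $d_{s_v}\le C$, and hence $d_s\le Ce^{s-s_v}$. Join paired points by arcs forming three disjoint strips in the triangle. At most one interior point of each of its sides is left unpaired.

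Starting at a point of $\partial S$ and following these arcs traces a \emph{leaf}. The procedure is reversible, so at most $3T$ leaves run into an unpaired point. Remove their starting points and the corners from $\partial S$. On each of the at most $CT$ remaining intervals, the leaves run in parallel and preserve length. By reversibility, they cross each point of an edge at most once in each direction. The edges have finite total length, so the leaves return to $\partial S$. Thus the intervals are paired by disjoint strips. No interval is paired with itself, because an isometric involution of an interval has a fixed point, while a leaf has two distinct ends.

The integral over $\partial S$ of the cost of a leaf is at most $2\sum_v\int_0^{s_v}d_s\,ds\le CT$. Discard the strips of width at most $2$. In each other strip, choose a leaf of at most average cost in the first unit of width, and another in the last unit. The parts between these leaves are the required bands.
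\end{proof}

Given $\gamma_1,\dots,\gamma_b\in B_R$, let $I$ be the disjoint union of the intervals $[0,|\gamma_i|]$, ordered first by $i$ and then by the parameter. Let $\sigma:I\to\bH$ parametrize the segments $[o,\gamma_ix]$. A \emph{match} of cost $L$ consists of an isometry $\theta:J\to J'$ between closed subintervals of $I$ and an element $h\in\Gamma$ such that
\[
d(h\sigma(\theta s),\sigma(s))\le L\qquad\text{for all }s\in J.
\]
It is \emph{trivial} if $h=e$ and $J\cap J'\ne\emptyset$. If the sides of a surface are mapped to paths $\bar\gamma_i^{\pm1}$, then lifting a band to $\bH$ gives a match of the same cost. Given a family of matches, we call $s\in I$ \emph{old} if one of them, or its inverse, sends $s$ to a point $\le s$. All other points are \emph{new}.

\begin{lemma}\label{lem:copy}
Let $0\le b_0<b\le T\le R^3$, and fix $\gamma_1,\dots,\gamma_{b_0}$. Consider the tuples $(\gamma_{b_0+1},\dots,\gamma_b)$ that admit at most $T$ nontrivial matches, of total cost at most $T$, for which the new points with index $i>b_0$ have measure at most $s_0$. Their number is at most $R^{CT}e^{s_0}$.
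\end{lemma}

\begin{proof}
We parse the geodesics in the manner of Ziv and Lempel \cite{ZL}. The old set is a union of at most $2T$ intervals $\{s:\theta s\le s\}$. Move through the intervals of index $i>b_0$ in steps $[a,a']$. If one of the old intervals contains $a$ and extends beyond it, go to its right end. Otherwise go to the next left end of an old interval, or to the end of the current geodesic. There are at most $5T$ steps, and each match is used at most twice. For each step, record the indices and integer parts of $a,a'$. For an old step, also record those of $\theta a,\theta a'$, and the integer part of the cost $L$. There are at most $R^{CT}$ records.

Given a record, we choose successively the cells of $\bH$ containing the points $\sigma(a')$. By convexity, the choices made before a step determine $\sigma(s)$ up to a bounded error for all $s\le a$. For a new step there are at most $Ce^{a'-a}$ choices. For an old step we have $\theta a\le a$, so there are at most $Ce^L$ possibilities for $h$. If also $\theta a'\le a$, then $h$ leaves at most $Ce^L$ choices of cell.

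Otherwise $\theta s=s-\delta$ with $0\le\delta<a'-a$, and $h\ne e$ because the match is nontrivial. Put $z=\sigma(a')$. Using the match at $a'$ and at $a'-\delta$, we get $d(z,hz)\le\delta+L$ and $d(z,h^2z)\ge2\delta-2L$. By \eqref{eq:disp}, $z$ lies within $2L+C$ of the axis of $h$. Since $d(o,z)\le R$, this leaves at most $CRe^{2L}$ cells. Multiplying over the steps proves the lemma.
\end{proof}

\begin{corollary}\label{cor:count}
Let $b,k\le R^{5/2}$.
\begin{enumerate}
\item[(a)] For fixed $\gamma_1\in B_R$ and $k\ge1$, there are at most $R^{Ck}e^{R/2}$ elements $\gamma_2\in B_R$ such that $\gamma_2\gamma_1^{-1}$ has a filling of genus at most $k$.
\item[(b)] Let $M(b,k)$ count the tuples in $B_R^b$ such that $(\gamma_{i+1}\gamma_i^{-1})_{i\in\mathbb Z/b}$ has a filling of complexity at most $k$. Then $M(b,k)\le R^{C(b+k)}e^{(k+1)R}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) After adding handles, we may take a filling of genus $k$ with the two sides $\bar\gamma_2$ and $\bar\gamma_1^{-1}$. The bands of Lemma~\ref{lem:bands} have disjoint ends, so their matches are nontrivial. Points of $\bar\gamma_2$ that are joined to $\bar\gamma_1$ are old, and so are half of those joined to $\bar\gamma_2$. Apply Lemma~\ref{lem:copy} with $s_0=R/2+Ck$.

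(b) We have $M(1,k)\le Ce^R$, and we put $M(b,-1)=0$. Let $b\ge2$ and take a filling with boundary loops $\bar\gamma_{i+1}\bar\gamma_i^{-1}$. If it has a disc component, then $\gamma_{i+1}=\gamma_i$ for some $i$. Deleting the disc and the entry $\gamma_i$ preserves the complexity.

Otherwise $\chi(S)\le0$, so $b\le2k$, and we apply Lemma~\ref{lem:bands}. Suppose that a band gives a trivial match. It then joins the two sides that carry some $\bar\gamma_i$, and the image of a rung is homotopic to the subpath of $\bar\gamma_i$ between its endpoints. Cutting along this rung merges two boundary circles into one in the class of $\gamma_{i+1}\gamma_{i-1}^{-1}$. This gives a filling for the tuple without $\gamma_i$, of complexity smaller by one.

Suppose finally that all the matches are nontrivial. Each point of $I$ occurs twice on $\partial S$, and at least one endpoint of every rung is old. So the new points have measure at most $bR/2+Ck\le kR+Ck$. By Lemma~\ref{lem:copy}, the three cases together give
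\[
M(b,k)\le bM(b-1,k)+Cbe^RM(b-1,k-1)+R^{Ck}e^{kR},
\]
and the claim follows by induction on $b$.
\end{proof}

\subsection{Shortcuts}

For a conjugacy class $\fc\ne\{e\}$, let $\ell(\fc)$ be its translation length. Its elements are $m(\fc)$-th powers of primitive elements, for some integer $m(\fc)\le C\ell(\fc)$. For $u\in\Gamma$, put
\begin{equation}\label{eq:kappa}
\kappa(u,\fc)=\frac{\ell(\fc)\,\Xi(|u|)}{4\pi(g-1)\sinh(\ell(\fc)/2)},\qquad\Xi(s)=\frac1{2\pi}\int_0^{2\pi}\frac{d\xi}{\sqrt{\cosh s-\sinh s\cos\xi}}.
\end{equation}
Here $\Xi$ is the Harish-Chandra function. It satisfies $\Xi\le\Xi(0)=1$ and $\Xi(s)\le C(1+s)e^{-s/2}$.

Fix a constant $C_0$ that exceeds the cost bound of Lemma~\ref{lem:bands} for $T=4$ and is large enough for the proof of Lemma~\ref{lem:E}(b).

\begin{definition}
An element $\gamma\in B_R$ has a \emph{shortcut of type} $(u,\fc)$ if $\gamma=cu$ with $c\in\fc$, and there are points $z,z'$, in this order on $[o,\gamma x]$, with $d(cz,z')\le C_0$. We denote the set of such $\gamma$ by $E(u,\fc)$.
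\end{definition}

In other words, $\bar\gamma$ contains a subpath that closes up, by a path of length at most $C_0$, to a loop in the class $\fc$, and skipping this loop yields $\bar u$. Each $\gamma$ has at most $CR^2$ types, and each of them satisfies $|u|+\ell(\fc)\le R+2C_0$.

\begin{lemma}\label{lem:E}
\leavevmode
\begin{enumerate}
\item[(a)] For all $(u,\fc)$, we have $m(\fc)|E(u,\fc)|\le C\kappa(u,\fc)e^{R/2}$.
\item[(b)] For fixed $(u,\fc)$, we have $e^{-R/2}m(\fc)|E(u,\fc)|\to\kappa(u,\fc)$ as $R\to\infty$.
\item[(c)] If $(u,\fc)\ne(u',\fc')$ and $|u|,|u'|,\ell(\fc),\ell(\fc')\le2R$, then $|\fc u\cap\fc'u'\cap B_R|\le CR^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell(\fc)$, $m=m(\fc)$, and $y=ux$. The elements of $\fc$ are determined by their axes, which are the lifts of a closed geodesic of length $\ell/m$. At most $C\ell/m$ of these meet any given unit disc. Use polar coordinates $(r,\xi)$ about $o$, with $y$ in the direction $\xi=0$. For $p=(r,\xi)$, the difference $d(p,y)-r$ decreases, as $r\to\infty$, to
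\[
\beta(\xi)=\log(\cosh|u|-\sinh|u|\cos\xi).
\]

(a) If $cu\in E(u,\fc)$, then $d(o,z)+d(z,cz)+d(z,y)\le R+2C_0$. By \eqref{eq:disp}, the projection $p$ of $z$ to the axis of $c$ lies in the ellipse $d(o,p)+d(p,y)\le R-\ell+C$. The unit neighborhood of this ellipse is contained in $\{2r+\beta(\xi)\le R-\ell+C\}$, for a larger $C$. So the ellipse is covered by at most $Ce^{(R-\ell)/2}\Xi(|u|)$ unit discs, and (a) follows.

(b) By \cite{Hub} and \cite[Theorem 2 and Corollary 3]{PP},
\[
\#\{c\in\fc:d(o,co)\le R\}\sim\frac{\ell/m}{4\pi(g-1)\sinh(\ell/2)}\,e^{R/2},
\]
and the directions $\xi$ of the points $c^{-1}o$ equidistribute on the circle. Since
\[
|cu|=d(c^{-1}o,y)=d(o,co)+\beta(\xi)+o(1),
\]
dividing the circle into short arcs gives $m|\fc u\cap B_R|\sim\kappa(u,\fc)e^{R/2}$, uniformly in $x$.

Now let $p$ be the projection of $o$ to the axis of $c$, and put $r=d(o,p)$. As $r\to\infty$, the direction of $p$ is $\xi+o(1)$. The broken geodesic through $o,p,cp,cy$ therefore has length $2r+\ell+\beta(\xi)+o(1)$, which is at most $d(o,cy)+C$ by \eqref{eq:disp}. Hence $p$ and $cp$ lie within $C$ of the points of $[o,cy]$ at distances $r$ and $r+\ell$ from $o$. This constant does not depend on $(u,\fc)$. So, if $C_0$ is large, all but boundedly many elements of $\fc u\cap B_R$ belong to $E(u,\fc)$.

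(c) We may assume that $v=uu'^{-1}\ne e$ and, by symmetry, that $\ell(\fc')\le\ell$. If $cu$ lies in the intersection, then $cv\in\fc'$. Let $\ell_v$ be the translation length of $v$. If the axes of $c$ and $v$ are at distance $D>0$, then the formula for the trace of a product \cite[\S7.38]{Bea} reads
\[
\cosh\tfrac{\ell(\fc')}2=\big|\cosh\tfrac\ell2\cosh\tfrac{\ell_v}2\pm\sinh\tfrac\ell2\sinh\tfrac{\ell_v}2\cosh D\big|.
\]
This forces $D\le C$. So some point $p'$ on the axis of $c$ is within $C$ of the axis of $v$.

Let $o'$ be the projection of $o$ to the axis of $v$, and $p$ the projection of $o'$ to the axis of $c$. By \eqref{eq:disp}, both are within $CR$ of $o$. The segment $[o',p']$ stays within $C$ of the axis of $v$ by convexity. It passes within $C$ of $p$, because the triangle $o'pp'$ has a right angle at $p$. Thus the axis of $c$ meets the $C$-neighborhood of a fixed segment of length $CR$. There are at most $CR\ell$ such axes.
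\end{proof}

\section{The abstract Bloch transform on discs}\label{sec:abstract}

The transform \eqref{eq:B} takes values in the square integrable sections of the endomorphism bundle over $(\cM_\Gamma^n,\mu_n)$, with the Hilbert--Schmidt norm on the fibers. For finitely supported $\psi$,
\[
\|\cB_n\psi\|^2=\sum_{\gamma_1,\gamma_2}\overline{\psi(\gamma_1)}\,\psi(\gamma_2)\,\bE_n(\gamma_2\gamma_1^{-1}).
\]
We first explain why a cutoff is needed.

\begin{lemma}\label{lem:dense}
For every $n\ge1$, the finitely supported functions killed by $\cB_n$ are dense in $\ell^2(\Gamma)$. In particular, $\cB_n$ is neither bounded nor closable on $\ell^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_{2n}$ freely generate a subgroup of $\Gamma$. The element $\sum_{\pi\in S_{2n}}\operatorname{sgn}(\pi)\,y_{\pi(1)}\cdots y_{\pi(2n)}$ of the group algebra is nonzero, and it lies in the kernel by the Amitsur--Levitzki theorem. The orthogonal projection $\Pi\ne0$ onto the closure of the kernel commutes with left and right translations. So $\Pi\delta_e$ is a square summable class function. All nontrivial conjugacy classes are infinite, so it is a multiple of $\delta_e$, and $\Pi=1$.
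\end{proof}

\begin{remark}
Without a cutoff, the convergence in \cite{NR} cannot be improved even to the norm topology of $\ell^\infty(\Gamma)$. By \cite{Thom}, for each $n$ there are nontrivial words in two letters that are uniformly as close to the identity on $\rU(n)^2$ as we please. Hence $\|\cB_n^*\cB_n\delta_e-\delta_e\|_\infty=1$ for every $n$.
\end{remark}

Let $G=G_{n,R}$ and $A_k$ be the matrices on $\ell^2(B_R)$ with entries $\bE_n(\gamma_2\gamma_1^{-1})$ and $a_k(\gamma_2\gamma_1^{-1})$. Thus $\langle\psi,G\psi\rangle=\|\cB_n\psi\|^2$ on $\ell^2(B_R)$, and $A_0=1$. We use Schur's test: the squared norm of a matrix is at most the product of its largest absolute row and column sums.

\begin{lemma}\label{lem:rows}
There is $\varepsilon>0$ such that, for $R\le n^\varepsilon$ and $k\in\{1,2\}$, the absolute row and column sums of $G-\sum_{j<k}n^{-2j}A_j$ are at most $R^Ce^{R/2}n^{-2k}$.
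\end{lemma}

\begin{proof}
Take $q=\lceil CR\rceil\ge R+2$. By Theorem~\ref{thm:exp}(a),(b) and Corollary~\ref{cor:count}(a), these sums are at most
\[
e^{R/2}\sum_{k\le j<q}\big(R^Cn^{-2}\big)^j+Ce^R\big(R^Cn^{-2}\big)^q.
\]
Choose $\varepsilon$ so that $R^Cn^{-2}\le e^{-1}$.
\end{proof}

The key point is that $A_1$ is close to the positive semidefinite matrix
\[
Q=\sum_{(u,\fc)}m(\fc)\,\big|1_{E(u,\fc)}\big\rangle\big\langle1_{E(u,\fc)}\big|.
\]

\begin{lemma}\label{lem:Q}
We have $\|A_1-Q\|\le R^Ce^{R/4}$.
\end{lemma}

\begin{proof}
Let $\gamma_1\ne\gamma_2$. For each $H\in\cH(\gamma_2\gamma_1^{-1})$, choose a map $f$ from a one-holed torus $S$ with $f_*\pi_1(S)=H$, whose boundary $I_2I_1^{-1}$ satisfies $f(I_i)=\bar\gamma_i$. Choose bands as in Lemma~\ref{lem:bands}. We call the pair $(\gamma_1,\gamma_2)$ \emph{exceptional} in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma_1=\gamma_2$, or $\gamma_1$ and $\gamma_2$ have at least two types in common;
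\item[(ii)] for some $H$, no band of width greater than $C_0$ has both ends on $I_2$;
\item[(iii)] for some $H$, no band of width greater than $C_0$ has both ends on $I_1$.
\end{enumerate}
By Lemma~\ref{lem:E}(c), each row and column contains at most $R^C$ pairs of kind (i). In case (ii), the new points on $I_2$ have measure at most $C$. So each row contains at most $R^C$ such pairs by Lemma~\ref{lem:copy}, while each column contains at most $R^Ce^{R/2}$ by Corollary~\ref{cor:count}(a). Case (iii) is symmetric. The entries of $A_1$ and $Q$ are at most $R^C$. By Schur's test, it suffices to prove that $A_1$ and $Q$ agree at every pair that is not exceptional.

Fix such a pair and a group $H\in\cH(\gamma_2\gamma_1^{-1})$. There are disjoint rungs $\zeta_1,\zeta_2$ of cost at most $C_0$, and decompositions $I_i=p_ip_i'p_i''$, such that $\zeta_i$ has the same endpoints as $p_i'$ and $p_i'$ is longer than $C_0$. A geodesic is shortest in its homotopy class, so both loops $p_i'\zeta_i^{-1}$ have essential image in $\Sigma$.

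A separating arc in $S$ cuts off a disc. If $\zeta_1$ were separating, then each side of it would contain one of our two essential loops, which is impossible. So cutting along $\zeta_1$ gives an annulus, with $p_1'\zeta_1^{-1}$ as one boundary circle. The arc $\zeta_2$ has both endpoints on the other circle. It therefore cuts off a disc, and this disc is not bounded by $p_2'\zeta_2^{-1}$. Consequently, $\zeta_1$ and $\zeta_2$ divide $S$ into a disc between $p_1\zeta_1p_1''$ and $p_2\zeta_2p_2''$, and an annulus between $p_1'\zeta_1^{-1}$ and $p_2'\zeta_2^{-1}$.

The disc and the annulus show that the two rungs give shortcuts of the same type $(u,\fc)$. Put $c_i=\gamma_iu^{-1}$. The group $\pi_1(S)$ is generated by $p_1p_1'\zeta_1^{-1}p_1^{-1}$ and a loop that enters the annulus through $\zeta_2$ and leaves through $\zeta_1$. Hence
\begin{equation}\label{eq:H}
H=\langle y,c_1\rangle\qquad\text{for some $y$ with }yc_1y^{-1}=c_2.
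\end{equation}

If $\gamma_1$ and $\gamma_2$ have no type in common, then $\cH(\gamma_2\gamma_1^{-1})$ is therefore empty, and both entries vanish by Theorem~\ref{thm:exp}(c). Otherwise they have exactly one type $(u,\fc)$ in common. Since $[y,c_1]=c_2c_1^{-1}=\gamma_2\gamma_1^{-1}$, the set $\cH(\gamma_2\gamma_1^{-1})$ then consists of all the groups \eqref{eq:H}. Write $c_1=c_0^m$, with $m=m(\fc)$. The possible conjugators are $yc_0^j$, $j\in\mathbb Z$, and the group depends only on $j$ modulo $m$. If $j$ and $j'$ give the same group, then it contains $c_0^{j-j'}$. As $c_1$ belongs to a free basis of that group, $m$ divides $j-j'$. So both entries equal $m$.
\end{proof}

Let $\kappa_1\ge\kappa_2\ge\cdots$ list the numbers $\kappa(u,\fc)$ of \eqref{eq:kappa} with multiplicity. They tend to zero. Since $\ell/\sinh(\ell/2)$ is decreasing, we have
\begin{equation}\label{eq:k1}
\kappa_\Sigma\,\Xi(d(o,x))\le\kappa_1\le\kappa_\Sigma,
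\end{equation}
with equality for $x=o$. Our first main result says that the length spectrum of $\Sigma$ governs the failure of unitarity.

\begin{theorem}\label{thm:four}
There is $\varepsilon>0$ such that the following holds, uniformly in $x$, as $n,R\to\infty$ with $R\le n^\varepsilon$. For each fixed $j$, the $j$-th largest eigenvalue of $G_{n,R}$ is $1+(\kappa_j+o(1))e^{R/2}n^{-2}$, and
\begin{equation}\label{eq:lower}
G_{n,R}\ge1-R^C\big(e^{R/4}n^{-2}+e^{R/2}n^{-4}\big).
\end{equation}
In particular, $\|G_{n,R}-1\|=(\kappa_1+o(1))e^{R/2}n^{-2}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rows} and~\ref{lem:Q},
\[
\|G-1-n^{-2}Q\|\le R^C\big(e^{R/4}n^{-2}+e^{R/2}n^{-4}\big).
\]
Since $Q\ge0$, this proves \eqref{eq:lower}. For small $\varepsilon$ the right side is $o(e^{R/2}n^{-2})$, so it remains to find the eigenvalues of $Q$.

Write $Q=Q'+Q''$, where $Q'$ contains the terms with $|u|+\ell(\fc)\le R/3$. Each $\gamma$ has at most $CR^2$ types, so Lemma~\ref{lem:E}(a) and Schur's test give $\|Q''\|\le R^Ce^{R/3}$. The nonzero eigenvalues of $Q'$ are those of the Gram matrix of the vectors $\sqrt{m(\fc)}\,1_{E(u,\fc)}$ that occur in it. There are at most $CRe^{R/3}$ such vectors. By Lemma~\ref{lem:E}(c), the off-diagonal entries of their Gram matrix are at most $CR^3$. By Weyl's inequalities, the $j$-th eigenvalue of $Q$ is therefore within $R^Ce^{R/3}$ of the $j$-th largest of the numbers $m(\fc)|E(u,\fc)|$. Parts (a) and (b) of Lemma~\ref{lem:E} show that $e^{-R/2}m(\fc)|E(u,\fc)|\to\kappa(u,\fc)$ uniformly in $(u,\fc)$, which completes the proof.
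\end{proof}

Beyond radius $4\log n$, the transform greatly stretches some wave functions. By \eqref{eq:lower}, it does not appreciably shrink any of them until about twice that radius. This range is also sharp.

\begin{theorem}\label{thm:eight}
There is a constant $C_1$ such that, as $n\to\infty$,
\[
\min_{0\ne\psi\in\ell^2(B_{R_n})}\frac{\|\cB_n\psi\|}{\|\psi\|}\longrightarrow
\begin{cases}1&\text{if }R_n\le8\log n-C_1\log\log n,\\0&\text{if }R_n\ge8\log n+C_1\log\log n.\end{cases}
\]
\end{theorem}

\begin{proof}
The minimum is at most one and decreases with the radius, so the first case follows from \eqref{eq:lower}. For the second, changing $x$ changes $|\gamma|$ by a bounded amount. So we may take $x=o$ and $R=8\log n+C_1\log\log n$. Put $r=R/4$, $X=B_r\setminus B_{r/2}$, and $N=|X|\asymp n^2(\log n)^{C_1/4}$. We test $\cB_n$ on
\[
\psi=\delta_e-n^2\phi,\qquad\phi=N^{-2}\sum_{y,z\in X}\delta_{[y,z]}.
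\]

Given $z$ and $[y,z]$, the element $y$ lies in a coset of the cyclic centralizer of $z$, so there are at most $CR$ choices for it. In particular, $\phi(e)\le CR/N$, and $\|\psi\|\ge1-o(1)$ if $C_1$ is large. Moreover, $[y,z]\in\fc_zz^{-1}$, where $\fc_z$ is the class of $z$. For $z\ne z'$, Lemma~\ref{lem:E}(c) leaves at most $CR^2$ common values of $[y,z]$ and $[y',z']$. For $z\ne u^{-1}$, it leaves at most $CR^2$ values of $[y,z]$ in $E(u,\fc)$. Hence
\[
\|\phi\|^2\le R^CN^{-2},\qquad\sum_{\gamma\in E(u,\fc)}\phi(\gamma)\le R^CN^{-1}.
\]
As $\phi$ has total mass one, the second bound gives $\langle\phi,Q\phi\rangle\le R^C/N$. Lemma~\ref{lem:Q} and the first bound then give $\langle\phi,A_1\phi\rangle\le R^C/N$.

We claim that $\langle\phi,A_2\phi\rangle\to1$. This quantity is the mean of $a_2([v_1,v_2][v_3,v_4])$ over $(v_1,\dots,v_4)\in X^4$. Consider a filling of genus two with the eight sides $\bar v_i^{\pm1}$. By Lemma~\ref{lem:bands}, there are constants $\eta\in(0,\frac18)$ and $C_2\ge4$ such that every side contains an end of a band of width at least $\eta r$ and cost at most $C_2$. Call the tuple \emph{generic} if it has no nontrivial match of length at least $\eta r$ and cost at most $C_2$. Such a match makes a set of measure at least $\eta r/2$ old. By Lemma~\ref{lem:copy}, the proportion of tuples that are not generic is at most $r^Ce^{-\eta r/2}$. Since $|a_2|\le R^C$, they contribute $o(1)$.

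Let the tuple be generic. The Gromov products at $o$ between the eight points $v_i^{\pm1}o$ are at most $\eta r+C$, while these points are at distance more than $r/2$ from $o$. By the usual ping-pong argument, the $v_i$ freely generate a subgroup $H$. In any filling as above, the bands of width at least $\eta r$ give trivial matches. So for each $i$ there is a rung joining the two sides that carry $\bar v_i$, whose image is homotopic to the subpath of $\bar v_i$ between its endpoints. On the union of $\partial S$ and these four rungs, $f$ therefore factors, up to homotopy, through the wedge of the loops $\bar v_i$. The endpoints of the rungs occur in the cyclic order $1,2,1,2,3,4,3,4$, so the rungs cut $S$ into a disc. Hence $f_*\pi_1(S)\subset H$. Theorem~\ref{thm:exp}(d) gives $a_2=1$, proving the claim.

For large $C_1$, Theorem~\ref{thm:exp}(a) now yields
\[
n^4\langle\phi,G\phi\rangle=n^4\|\phi\|^2+n^2\langle\phi,A_1\phi\rangle+\langle\phi,A_2\phi\rangle+O(R^Cn^{-2})=1+o(1).
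\]
By parts (a) and (c) of the same theorem, $n^2\operatorname{Re}\bE_n(\gamma)\ge1-o(1)$ uniformly over commutators $\gamma\in B_R$. Therefore
\[
\|\cB_n\psi\|^2=1-2n^2\operatorname{Re}\sum_\gamma\phi(\gamma)\bE_n(\gamma)+n^4\langle\phi,G\phi\rangle\le o(1).\qedhere
\]
\end{proof}

On smaller discs there is no need to integrate over the Brillouin zone. For a single representation $\varrho$, let $G_\varrho$ be the matrix on $\ell^2(B_R)$ with entries $\tr\varrho(\gamma_2\gamma_1^{-1})$. Thus $\langle\psi,G_\varrho\psi\rangle=\frac1n\|\cB_n(\psi)([\varrho])\|_2^2$.

\begin{theorem}\label{thm:two}
There is a constant $C_3$ such that, for large $n$ and $R\le2\log n-C_3\log\log n$,
\[
\bE\|G_\varrho-1\|\le R^Ce^{R/2}n^{-1}=o(1).
\]
If $R\ge2\log n+C_3$, then $G_\varrho$ is singular for every $\varrho$.
\end{theorem}

\begin{proof}
The rank of $G_\varrho$ is at most $n^2$, which gives the second claim. For the first, take an even integer $b\in[R,R+2]$. Then
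\[
\bE\|G_\varrho-1\|^b\le\bE\Tr(G_\varrho-1)^b=\sum\bE_n\big((\gamma_{i+1}\gamma_i^{-1})_{i\in\mathbb Z/b}\big),
\]
where the sum is over tuples in $B_R^b$ with $\gamma_{i+1}\ne\gamma_i$ for all $i$. Their fillings have no disc components, and so have complexity at least $b/2$. Apply Theorem~\ref{thm:exp} with $q=\lceil CR^2\rceil\ge b$, together with Corollary~\ref{cor:count}(b). With $\delta=R^Ce^Rn^{-2}$, the sum is at most
\[
R^{Cb}e^R\sum_{k\ge b/2}\delta^k+\delta^b.
\]
For large $C_3$ we have $\delta\le\frac12$. Since $e^R\le e^b$, taking $b$-th roots finishes the proof.
\end{proof}

\begin{remark}
For generic matrices, linear independence of words up to the analogous length is due to Klep and \v Spenko \cite{KS}. Theorem~\ref{thm:two} is a metric statement of this kind on the representation variety of $\Gamma$. We do not determine the optimal terms of order $\log\log n$ in Theorems~\ref{thm:eight} and~\ref{thm:two}. The threshold for unitarity in the next section has no such gap.
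\end{remark}

\section{The hyperbolic Bloch transform and the Plancherel theorem}\label{sec:HBT}

We recall the construction of \cite[Section 4]{NR}. Let $\pi:\bH\to\Sigma$ be the covering map. A flat unitary connection $\nabla$ with holonomy $\varrho$ determines a map $\mathfrak U_\nabla:\bH\to\rU(n)$ with $\mathfrak U_\nabla(\gamma x)=\varrho(\gamma)\mathfrak U_\nabla(x)$, and
\[
\fB_n(\psi)([\nabla])(y)=\sum_{x\in\pi^{-1}(y)}\psi(x)\,\mathfrak U_\nabla(x),\qquad y\in\Sigma.
\]
The squared norm of $\fB_n\psi$ is the integral of the squared Hilbert--Schmidt norm over $\cM_\Gamma^n\times\Sigma$. Put $\psi_x(\gamma)=\psi(\gamma x)$. Since $\mathfrak U_\nabla(x)$ is unitary,
\begin{equation}\label{eq:direct}
\|\fB_n\psi\|^2=\int_\fC\|\cB_n\psi_x\|^2\,dx.
\end{equation}
Let $P_R$ be multiplication by the indicator function of the disc of radius $R$ about $o$. Then $\fB_{n,R}=\fB_nP_R$ is a bounded operator on $L^2(\bH)$. Our second main result is the sharp form of the conjecture of Nagy and Rayan.

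\begin{theorem}\label{thm:HBT}
The asymptotic formula \eqref{eq:main} holds as $n,R\to\infty$ with $R\le n^\varepsilon$. For any sequence $R_n\to\infty$,
\[
\big\|\fB_{n,R_n}^*\fB_{n,R_n}-P_{R_n}\big\|\to0\quad\Longleftrightarrow\quad R_n-4\log n\to-\infty.
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sup_n(R_n-4\log n)<\infty$;
\item[(ii)] $\fB_{n,R_n}^*\fB_{n,R_n}\psi\to\psi$ in $L^2(\bH)$ for every $\psi\in L^2(\bH)$;
\item[(iii)] $\|\fB_{n,R_n}\psi\|\to\|\psi\|$ for every $\psi\in L^2(\bH)$.
\end{enumerate}
All these statements also hold for $\cB_n$ on $\ell^2(\Gamma)$, with $P_R$ the restriction to $\{\gamma:d(o,\gamma o)\le R\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:direct}, the operator $\fB_{n,R}^*\fB_{n,R}$ is the direct integral over $x\in\fC$ of the matrices $G_{n,R}$, extended by zero. Its distance from $P_R$ is the essential supremum of $\|G_{n,R}-1\|$. So \eqref{eq:main} follows from Theorem~\ref{thm:four}, from \eqref{eq:k1}, and from the continuity of $\Xi$ at zero. In the same way,
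\[
\|\fB_{n,4\log n+s}\|^2\longrightarrow1+\kappa_\Sigma e^{s/2}\qquad\text{for every }s\in\mathbb R.
\]
The norm $\|\fB_{n,R}\|$ increases with $R$. Together with \eqref{eq:main}, this proves the criterion for convergence in operator norm. It also shows that the operators $\fB_{n,R_n}$ are uniformly bounded if and only if (i) holds.

Clearly (ii) implies (iii), and (iii) implies (i) by the uniform boundedness principle. Assume (i). Since the operators are uniformly bounded, it suffices to prove (ii) for $\psi$ supported in a single cell $\gamma\fC$. Write $R=R_n$. The entries of $G_{n,R}-1$ are at most $R^Cn^{-2}$ by Theorem~\ref{thm:exp}(a). Its absolute column sums are at most $R^Ce^{R/2}n^{-2}$ by Lemma~\ref{lem:rows}. Hence
\[
\|(G_{n,R}-1)\delta_\gamma\|^2\le R^Ce^{R/2}n^{-4}\longrightarrow0
\]
uniformly in $x$, and integration against $|\psi(\gamma x)|^2dx$ gives (ii). For $\ell^2(\Gamma)$, apply the same argument at the single point $x=o$.
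\end{proof}

\begin{remark}
A periodic magnetic field of integer flux changes none of this. After a measurable unitary trivialization of the line bundle $\mathcal L\to\Sigma$, the twisted transform of \cite[Section 4.3]{NR} is $\fB_n$ composed with multiplication by a function of modulus one. This multiplication commutes with $P_R$, so Theorem~\ref{thm:HBT} holds for the twisted transform with the same constant $\kappa_\Sigma$.
\end{remark}

\end{document}
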